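\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\M}{{\mathbf M}}
\newcommand{\cs}{{\rm c}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\epsilon}
\renewcommand{\rho}{\varrho}

\begin{document}

\title[Barycenters and isoperimetric inequalities]
{Barycenters and isoperimetric inequalities in Hadamard spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lang, Stadler, and Urech proved isoperimetric inequalities with exponents
arbitrarily close to $1$ for cycles of dimension at least $2$ in Hadamard
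spaces of asymptotic rank at most $2$ and finite asymptotic Nagata dimension.
Peteranderl then obtained the exponent $1$, in every finite rank.
We give a short direct proof of these inequalities for compactly supported
cycles. By taking barycenters with shifted weights, we construct a Lipschitz
map that moves points by a bounded amount and halves the mass of a given
filling. The argument needs no minimizing currents, no deformation theorem,
and no sub-Euclidean inequality.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-cycle of volume $v$ in Euclidean space bounds a chain of volume at most
a constant times $v^{1+1/k}$. By work of Gromov~\cite{Gro-FRM} and
Wenger~\cite{Wen-EII}, this \emph{inequality of Euclidean type} persists in
all Hadamard spaces, that is, in complete $\CAT(0)$ spaces. (All $\CAT(0)$
spaces below are complete.) In hyperbolic space the exponent can be lowered
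to~$1$. Gromov's isoperimetric gap conjecture~\cite[p.~128]{Gro-AI} predicts
such a \emph{linear inequality} as soon as $k$ reaches the rank of the space.
The relevant notion is the \emph{asymptotic rank}, the top dimension of a
Euclidean ball that appears in the space at large scales.

For $k$ at least the asymptotic rank, Wenger~\cite{Wen-AR} established the
\emph{sub-Euclidean} bound $o(v^{1+1/k})$. In asymptotic rank $2$,
Dru\c{t}u--Lang--Papasoglu--Stadler~\cite{DLPS} reached exponents arbitrarily
close to $1$ for Lipschitz $2$-spheres in proper spaces, and
Lang--Stadler--Urech~\cite{LSU} did so for general cycles of dimension
$k \ge 2$, provided that the space has finite \emph{asymptotic Nagata
dimension}. Under the same covering hypothesis, Peteranderl~\cite{Pet} proved
the linear inequality in all ranks. Stadler~\cite{Sta} showed that the linear
inequality can fail without this hypothesis.

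The purpose of this note is to give a simpler proof of the theorem
of~\cite{LSU}. The proof yields Peteranderl's stronger form at no extra cost.
We write $\bI_{k,\cs}(X)$ for the group of compactly supported integral
$k$-currents in $X$, and $\M$ for mass.

\begin{Thm} \label{Thm:main}
Let $k \ge 1$, and let $X$ be a $\CAT(0)$ space of asymptotic rank at most
$k$ and finite asymptotic Nagata dimension. There is a constant $C = C(X,k)$
such that every cycle $T \in \bI_{k,\cs}(X)$ is the boundary of some
$V \in \bI_{k+1,\cs}(X)$ with
\[
  \M(V) \le C \min\bigl\{ \M(T),\, \M(T)^{1+1/k} \bigr\}.
\]
In particular, $\M(V) \le C\,\M(T)^{1+\delta}$ for all $\delta \in [0,1/k]$,
and for all $\delta \ge 0$ if\/ $\M(T) \ge 1$.
\end{Thm}

This contains the main result of~\cite{LSU}, whose precise form
\cite[Theorem~6.2]{LSU} concerns $\delta \in (0,1/k)$. For $\delta > 1/k$
some lower bound on $\M(T)$ is necessary, as small spheres in hyperbolic
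$(k+1)$-space show.

Both earlier proofs pass to the nerve of a covering and deform currents into
a skeleton. In~\cite{LSU}, the resulting cycles are filled by means of density
estimates for minimizing simplices, and the process is iterated over several
scales. In~\cite{Pet}, a minimizing filling is deformed at a single scale,
each of its simplices is refilled, and the mass of the new simplices is
absorbed. In both cases the rank enters through Wenger's sub-Euclidean
theorem, which in turn rests on decomposition and compactness theorems for
currents.

We retain Peteranderl's idea of working on a filling and absorbing its mass,
but replace all of these tools by one explicit map,
\[
  f_u(x) := \operatorname*{arg\,min}_{z \in X}\,
  \sum_i \bigl( \psi_i(x) - u_i \bigr)^+ d(z,y_i)^2 .
\]
Here the $\psi_i$ are bump functions for a covering at a large scale, the
$y_i$ are points in the covering sets, and $u_i \in (0,1)$. The map $f_u$ has
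bounded displacement and bounded Lipschitz constant. We show that, for a
suitable $u$, it halves the mass of a given $(k+1)$-current. The linear
inequality follows at once.

Sections~\ref{sect:nagata} and~\ref{sect:currents} provide the bump functions
and the basic facts on currents. The key step is in Section~\ref{sect:bary},
where we prove that large barycentric simplices are, on average, almost
constant in all but $k$ directions. This is false for general Lipschitz
simplices, which may oscillate on small scales. It holds for barycenters
because their squared speed is bounded by an expression that is \emph{linear}
in the derivatives of squared distance functions and therefore passes to weak
limits. In Section~\ref{sect:approx} we average over $u$, and
Section~\ref{sect:main} completes the proof. Besides basic properties of
currents and barycenters, the only external input for the linear inequality
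is Kirchheim's metric version of Rademacher's theorem. The Euclidean
inequality is quoted only to treat cycles of mass less than~$1$.

Several of the ingredients have a history. Barycentric simplices were used by
Kleiner~\cite{Kle} to study the dimension of $\CAT(0)$ spaces. Jacobian
estimates for barycenter maps in the Riemannian setting go back to
Besson--Courtois--Gallot~\cite{BCG}; see~\cite{LafS} for simplices. Averaging
over an auxiliary parameter is the device of Federer--Fleming~\cite{FedF}.
To our knowledge, the new points are Proposition~\ref{Pro:thin} and its use
in Theorem~\ref{Thm:approx}.

\section{Asymptotic Nagata dimension} \label{sect:nagata}

A covering of a metric space $X$ is \emph{$cs$-bounded} if its members have
diameter at most $cs$. It has \emph{$s$-multiplicity at most $n$} if no set
of diameter at most $s$ intersects more than $n$ members. The space has
\emph{finite asymptotic Nagata dimension} if there are $n,c,r > 0$ such that
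a covering with both properties exists for every $s > r$.

We need only the usual bump functions of such a covering
(compare~\cite{LanS, LSU}). For $p \in \R^N$, let $|p|$ and $|p|_1$ denote
the Euclidean norm and the $\ell^1$-norm, and put $I(p) := \{i : p_i > 0\}$.

\begin{Lem} \label{Lem:bump}
Suppose that $X$ has a $cs$-bounded covering with $s$-multiplicity at
most~$n$. Put $D := (2c+1)s$ and $\lambda := 8n(2c+1)$. For every non-empty
compact set $K \subset X$ there are points $y_1,\ldots,y_N \in X$ and a map
$\psi \colon K \to [0,2]^N$ such that for all $x,x' \in K$,
\begin{enumerate}
\item[\rm (1)] $\max_i \psi_i(x) = 2$, and $I(\psi(x))$ has at most $n$
  elements;
\item[\rm (2)] $d(x,y_i) \le D/2$ for $i \in I(\psi(x))$;
\item[\rm (3)] $|\psi(x) - \psi(x')|_1 \le (\lambda/D)\,d(x,x')$.
\end{enumerate}
\end{Lem}

\begin{proof}
Being a finite union of sets of diameter at most $s$, the set $K$ meets only
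finitely many members $B_1,\ldots,B_N$ of the covering. Pick $y_i \in B_i$
and put
\[
  \psi_i(x) := \max\{2 - 4\,d(x,B_i)/s,\ 0\}.
\]
Then $\psi_i(x) = 2$ if $x \in B_i$, and $\psi_i(x) > 0$ only if $B_i$ meets
the open ball of radius $s/2$ about $x$. This gives~(1) and~(2). At most $2n$
coordinates of $\psi(x) - \psi(x')$ are non-zero, and each $\psi_i$ is
$(4/s)$-Lipschitz, whence~(3).
\end{proof}

\section{Metric currents} \label{sect:currents}

We use currents in the sense of Ambrosio--Kirchheim~\cite{AmbK}. An
$m$-current $S$ is a multilinear functional on tuples $(h_0,\ldots,h_m)$ of
Lipschitz functions. Its mass $\M(S)$ is the total mass of the least Borel
measure $\|S\|$ such that
\[
  |S(h_0,\ldots,h_m)| \le \int |h_0| \,d\|S\|
\]
whenever $h_1,\ldots,h_m$ are $1$-Lipschitz. A \emph{filling} of a cycle
$T \in \bI_{k,\cs}(X)$ is a current $V \in \bI_{k+1,\cs}(X)$ with
$\partial V = T$, and $\Fill(T)$ is the infimal mass of a filling. We recall
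three standard facts.

\begin{enumerate}
\item[(I)] \emph{Pushforwards}~\cite{AmbK}.
For $S \in \bI_{m,\cs}(X)$ and an $L$-Lipschitz map $f$ from $\spt(S)$ to a
complete metric space, the formula
$f_\#S(h_0,\ldots,h_m) = S(h_0 \circ f,\ldots,h_m \circ f)$ defines an
integral current with support in $f(\spt(S))$. It satisfies
$\partial f_\#S = f_\#\partial S$ and $\M(f_\#S) \le L^m\,\M(S)$.

\item[(II)] \emph{Geodesic homotopies}
(\cite[Sect.~2.3]{Wen-EII}, \cite[Proposition~3.4, Lemma~3.5]{BasWY}).
Let $X$ be a $\CAT(0)$ space and $T \in \bI_{k,\cs}(X)$ a cycle, $k \ge 1$.
If $f \colon \spt(T) \to X$ is $L$-Lipschitz, $L \ge 1$, and
$d(x,f(x)) \le D$ for all $x$, then
\[
  \Fill(T - f_\#T) \le (k+1)\,L^k D\,\M(T).
\]
Taking $f$ constant shows that $\Fill(T) < \infty$.

\item[(III)] \emph{Tangent planes}
(\cite[Sect.~9]{AmbK}, \cite[Theorem~2.90]{AFP}).
A current $W \in \bI_{m,\cs}(\R^N)$ has an oriented $m$-dimensional tangent
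plane $E_p$ at $\|W\|$-almost every point $p$. Every Lipschitz function on
$\R^N$ is differentiable along $E_p$ at $\|W\|$-almost every $p$, and
\[
  W(h_0,\ldots,h_m) = \int h_0 \det[\partial_{e_i} h_j]_{i,j=1}^m \,d\|W\|,
\]
where, at each $p$, $(e_1,\ldots,e_m)$ is any positive orthonormal basis
of~$E_p$.
\end{enumerate}

From now on, $k \ge 1$ is fixed and $X$ is a $\CAT(0)$ space. For a map
$\phi$ from an open subset of $\R^N$ to $X$, define the \emph{speed} at $p$
in the direction $v$ by
\[
  |\partial_v \phi|(p) := \limsup_{t \to 0} \frac{d(\phi(p+tv),\phi(p))}{|t|}.
\]
We call $\phi$ \emph{$\sigma$-thin at $p$} if
$|\partial_v\phi|(p) \le \sigma\,|v|$ for all $v$ in some linear subspace of
codimension at most $k$.

\begin{Lem} \label{Lem:mass}
Let $W \in \bI_{k+1,\cs}(\R^N)$, let $\phi$ be a Lipschitz map from an open
neighborhood of\/ $\spt(W)$ to $X$, and let $\sigma \ge 0$ be a Borel function
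on $\spt(W)$. Suppose that at every $p \in \spt(W)$ the map $\phi$ is
$\sigma(p)$-thin and satisfies $|\partial_v\phi|(p) \le \Lambda\,|v|$ for all
$v$. Then
\[
  \M(\phi_\#W) \le (k+1)!\,\Lambda^k \int \sigma \,d\|W\|.
\]
\end{Lem}

\begin{proof}
The plane $E_p$ has dimension $k+1$, so it meets every subspace of codimension
at most $k$ non-trivially. Hence we can choose the basis in~(III) such that
$|\partial_{e_1}\phi|(p) \le \sigma(p)$. If $h_1,\ldots,h_{k+1}$ are
$1$-Lipschitz functions on $X$, the entries of the matrix
$[\partial_{e_i}(h_j \circ \phi)(p)]$ are bounded in absolute value by
$\sigma(p)$ in the first row and by $\Lambda$ in the others. Therefore
\[
  |\phi_\#W(h_0,\ldots,h_{k+1})|
  \le (k+1)!\,\Lambda^k \int |h_0 \circ \phi|\,\sigma \,d\|W\|,
\]
and the claim follows from the definition of mass.
\end{proof}

\section{Barycentric simplices} \label{sect:bary}

Let $y_1,\ldots,y_n \in X$, and let
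$\Omega_n := \{a \in \R^n : \max_i a_i > 1\}$. For $a \in \Omega_n$, put
$a_i^+ := \max\{a_i,0\}$ and
\[
  F_a(z) := \sum_{i=1}^n a_i^+ \,d(z,y_i)^2 .
\]
Since squared distance functions in $X$ are uniformly convex, $F_a$ has a
unique minimum point $b(a)$, and the \emph{variance inequality}
\begin{equation} \label{eq:var}
  F_a(z) \ge F_a(b(a)) + |a^+|_1 \,d(z,b(a))^2
\end{equation}
holds for all $z \in X$; see~\cite[Propositions~4.3 and~4.4]{Stu}. We call
$b \colon \Omega_n \to X$ the \emph{barycenter map} of $y_1,\ldots,y_n$. Its
image is the barycentric simplex spanned by these points.

\begin{Lem} \label{Lem:bary}
Let $a,a' \in \Omega_n$, and write $b = b(a)$ and $b' = b(a')$.
\begin{enumerate}
\item[\rm (1)] For every $z \in X$, $d(z,b) \le \max_{i \in I(a)} d(z,y_i)$.
\item[\rm (2)] $2\,d(b,b')^2 \le \sum_i \bigl(a_i^+ - (a_i')^+\bigr)
  \bigl(d(b',y_i)^2 - d(b,y_i)^2\bigr)$.
\item[\rm (3)] If $\{y_i : i \in I(a) \cup I(a')\}$ has diameter at most $D$,
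  then $d(b,b') \le D\,|a-a'|_1$.
\end{enumerate}
\end{Lem}

\begin{proof}
For~(1), drop the term $F_a(b(a))$ in~\eqref{eq:var}. As $|a^+|_1 \ge 1$,
\eqref{eq:var} also gives $d(b,b')^2 \le F_a(b') - F_a(b)$, and likewise
$d(b,b')^2 \le F_{a'}(b) - F_{a'}(b')$. The sum of these inequalities is~(2).
In the situation of~(3), $d(b,y_i)$ and $d(b',y_i)$ are at most $D$ for
$i \in I(a) \cup I(a')$, by~(1). So the right side of~(2) is at most
$2D\,d(b,b')\,|a-a'|_1$.
\end{proof}

The \emph{asymptotic rank} of $X$ is the supremum of all $m$ such that the
unit ball of $\R^m$ is a Gromov--Hausdorff limit of spaces $(S_j,d/r_j)$ with
$S_j \subset X$ and $r_j \to \infty$. It enters through the following standard
blow-up argument (compare~\cite[Sect.~3]{Wen-AR}). We write $\nabla g$ for
the Jacobian matrix of a map~$g$.

\begin{Lem} \label{Lem:rank}
Suppose that $X$ has asymptotic rank at most $k$. Let $Q \subset \R^n$ be
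open, and let $b_j \colon Q \to X$ and $D_j \to \infty$ be such that the
functions $\rho_j(a,a') := d(b_j(a),b_j(a'))/D_j$ converge uniformly to a
pseudometric $\rho$ with $\rho(a,a') \le |a-a'|_1$. If the components of
$g \colon Q \to \R^n$ are $1$-Lipschitz with respect to $\rho$, then
$\nabla g$ has rank at most $k$ almost everywhere.
\end{Lem}

\begin{proof}
Kirchheim's theorem~\cite[Theorem~2]{Kir}, applied to the Lipschitz map from
$Q$ to the metric quotient of $(Q,\rho)$, says that for almost every
$a \in Q$ there is a seminorm $\|\cdot\|$ on $\R^n$ with
\[
  \rho(a+v,a+w) = \|v-w\| + o(|v| + |w|).
\]
Suppose that $g$ is differentiable at such a point $a$ and that $\nabla g(a)$
is injective on a subspace $E$ of dimension $k+1$. The components of
$\nabla g(a)v$ are bounded by $\|v\|$, so $\|\cdot\|$ is a norm on $E$. Let
$B \subset E$ be its closed unit ball. Choose $t_j \to 0$ so slowly that
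$r_j := t_jD_j \to \infty$ and $\sup|\rho_j - \rho|/t_j \to 0$. Then
\[
  d\bigl(b_j(a+t_jv),\,b_j(a+t_jw)\bigr)/r_j \to \|v-w\|
\]
uniformly for $v,w \in B$. Thus $B$ is the Gromov--Hausdorff limit of the
spaces $(b_j(a+t_jB),d/r_j)$.

For any quadrilateral in a $\CAT(0)$ space, the sum of the squared diagonals
is at most the sum of the squared sides~\cite[Sect.~2]{Stu}. In the limit we
get $\|v+w\|^2 + \|v-w\|^2 \le 2\|v\|^2 + 2\|w\|^2$ on $E$, and replacing
$(v,w)$ by $(v+w,v-w)$ gives the reverse inequality. So the norm on $E$ is
Euclidean, contrary to the bound on the asymptotic rank.
\end{proof}

We come to the key estimate. Put $Q_n := \Omega_n \cap (-1,2)^n$.

\begin{Pro} \label{Pro:thin}
Suppose that $X$ has asymptotic rank at most $k$, and let $n \ge 1$ and
$\eps > 0$. For all sufficiently large $D$ the following holds. If $b$ is the
barycenter map of $n$ points with mutual distances at most $D$, then there is
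a Borel function $\sigma \colon Q_n \to [0,\infty)$ such that $b$ is
$\sigma(a)$-thin at every $a \in Q_n$ and
\[
  \int_{Q_n} \sigma(a) \,da \le \eps D.
\]
\end{Pro}

\begin{proof}
Assume that this fails for a sequence $D_j \to \infty$ and points
$y_{j,1},\ldots,y_{j,n}$ with barycenter maps $b_j$. On $Q := Q_n$, define
$\rho_j$ as in Lemma~\ref{Lem:rank}, and define $g_j \colon Q \to \R^n$ by
\[
  g_j(a) := -\frac{1}{2D_j^2}
  \bigl( d(b_j(a),y_{j,1})^2,\ldots,d(b_j(a),y_{j,n})^2 \bigr).
\]
By Lemma~\ref{Lem:bary}, $\rho_j(a,a') \le |a-a'|_1$, the components of $g_j$
take values in $[-\frac12,0]$ and are $1$-Lipschitz with respect to $\rho_j$,
and
\begin{equation} \label{eq:mono}
  \rho_j(a,a')^2 \le \bigl\langle a^+ - (a')^+,\, g_j(a) - g_j(a') \bigr\rangle.
\end{equation}
By the Arzel\`a--Ascoli theorem we may assume that $\rho_j \to \rho$ and
$g_j \to g$ uniformly. As the $g_j$ are uniformly Lipschitz,
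$\nabla g_j \to \nabla g$ weakly* in $L^\infty(Q)$. By Rademacher's theorem
and Lemma~\ref{Lem:rank}, there is a Borel set $Q' \subset Q$ of full measure
on which no coordinate vanishes, $g$ and all $g_j$ are differentiable, and
$\nabla g$ has rank at most~$k$.

For $a \in Q'$, let $J(a)$ be the derivative of the map $a \mapsto a^+$,
a diagonal matrix with entries $0$ and $1$. Taking $a' = a + tv$
in~\eqref{eq:mono} and letting $t \to 0$, we find that
\begin{equation} \label{eq:speed}
  0 \le |\partial_v b_j|(a)^2
  \le D_j^2 \,\langle v,\, J(a) \nabla g_j(a)\, v \rangle
  \quad \text{for all } v \in \R^n.
\end{equation}
Let $P(a)$ be the orthogonal projection onto $\ker \nabla g(a)$, a subspace of
codimension at most $k$. It depends on $a$ in a Borel way, being the limit of
$(1 + t\,\nabla g^\top \nabla g)^{-1}$ as $t \to \infty$. Put
\[
  \tau_j := \tr(J\,\nabla g_j\,P).
\]
Then $\tau_j(a)$ is the sum of the numbers
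$\langle v, J(a) \nabla g_j(a)\,v \rangle$ over any orthonormal basis of
$\ker \nabla g(a)$. By~\eqref{eq:speed} all summands are non-negative, and
$|\partial_v b_j|(a)^2 \le D_j^2\,\tau_j(a)$ for every unit vector $v$ in this
kernel. Hence $b_j$ is $\sigma_j(a)$-thin at $a$ for
$\sigma_j := D_j\sqrt{\tau_j}$. On the null set $Q \setminus Q'$ we can take
$\sigma_j := nD_j$, by Lemma~\ref{Lem:bary}(3).

The matrices $J$ and $P$ are bounded and independent of $j$, and
$\nabla g\,P = 0$. So weak* convergence gives
\[
  \int_Q \tau_j \,da \to \int_Q \tr(J\,\nabla g\,P) \,da = 0.
\]
Consequently
$\int_Q \sigma_j \,da \le D_j \bigl(\vol(Q) \int_Q \tau_j \,da\bigr)^{1/2}
\le \eps D_j$ for large $j$, a contradiction.
\end{proof}

\section{Barycentric approximation} \label{sect:approx}

We now construct the map described in the introduction.

\begin{Thm} \label{Thm:approx}
Suppose that $X$ has asymptotic rank at most $k$ and finite asymptotic Nagata
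dimension. There are constants $L \ge 1$ and $D > 0$ such that for every
$V \in \bI_{k+1,\cs}(X)$ there is an $L$-Lipschitz map
$f \colon \spt(V) \to X$ with $d(x,f(x)) \le D$ for all $x \in \spt(V)$ and
\[
  \M(f_\#V) \le \tfrac12\,\M(V).
\]
\end{Thm}

\begin{proof}
Let $n,c,r$ be as in the definition of finite asymptotic Nagata dimension,
and put
\[
  \lambda := 8n(2c+1), \qquad L := 2\lambda, \qquad
  \eps := \frac{1}{2\,(k+1)!\,n^k\lambda^{k+1}}.
\]
Fix $s > r$ so large that Proposition~\ref{Pro:thin} holds with this $\eps$
and with $D := (2c+1)s$, for any number of points up to $n$.

Given $V \ne 0$, apply Lemma~\ref{Lem:bump} to $K := \spt(V)$. Let
$b \colon \Omega_N \to X$ be the barycenter map of the resulting points
$y_1,\ldots,y_N$. For $u \in U := (0,1)^N$, define
\[
  \phi_u(p) := b(p-u), \qquad f_u := \phi_u \circ \psi.
\]
The map $\phi_u$ is Lipschitz on the open set $u + \Omega_N$ by
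Lemma~\ref{Lem:bary}(3), and this set contains $\psi(K)$ by
Lemma~\ref{Lem:bump}(1).

First we check that every $f_u$ has the required metric properties. Since
$I(\psi(x) - u) \subset I(\psi(x))$, Lemmas~\ref{Lem:bump}(2)
and~\ref{Lem:bary}(1) give $d(x,f_u(x)) \le D/2$. If $d(x,x') \ge D$, it
follows that $d(f_u(x),f_u(x')) \le 2\,d(x,x')$. If $d(x,x') \le D$, then the
points $y_i$ with $i \in I(\psi(x)) \cup I(\psi(x'))$ form a set of diameter
at most $2D$, and Lemma~\ref{Lem:bary}(3) gives
\[
  d(f_u(x),f_u(x')) \le 2D\,|\psi(x) - \psi(x')|_1 \le L\,d(x,x').
\]

It remains to choose $u$. The current $W := \psi_\#V \in \bI_{k+1,\cs}(\R^N)$
has support in $\psi(K)$ and mass $\M(W) \le (\lambda/D)^{k+1}\,\M(V)$. For
each of the finitely many sets $I = I(p)$ with $p \in \psi(K)$, there are at
most $n$ points $y_i$ with $i \in I$, and their mutual distances are at
most~$D$. Let $b_I$ be their barycenter map, and let $\sigma_I$ be the
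function on $Q_{|I|}$ provided by Proposition~\ref{Pro:thin}. We write $v_I$
for the projection of $v \in \R^N$ to the coordinates in $I$.

Let $p \in \psi(K)$, $I = I(p)$, and $u \in U$. Then $(p-u)_I \in Q_{|I|}$,
and all other coordinates of $p-u$ are strictly negative. Hence
\[
  \phi_u(p') = b_I\bigl((p'-u)_I\bigr) \quad \text{for all $p'$ near $p$.}
\]
It follows that $|\partial_v\phi_u|(p) \le D\,|v_I|_1 \le nD\,|v|$ for all
$v$, and that $\phi_u$ is $\sigma(u,p)$-thin at $p$, where
\[
  \sigma(u,p) := \sigma_I\bigl((p-u)_I\bigr).
\]
This is a Borel function on $U \times \psi(K)$. For fixed $p$, as $u$ ranges
over $U$, the point $(p-u)_I$ is uniformly distributed in a unit cube
contained in $Q_{|I|}$. Therefore
\[
  \int_U \sigma(u,p) \,du \le \int_{Q_{|I|}} \sigma_I(a) \,da \le \eps D.
\]
By Fubini's theorem, there is a $u \in U$ with
$\int \sigma(u,p) \,d\|W\|(p) \le \eps D\,\M(W)$. For $f := f_u$ we have
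$f_\#V = (\phi_u)_\#W$, and Lemma~\ref{Lem:mass} yields
\[
  \M(f_\#V) \le (k+1)!\,(nD)^k \cdot \eps D \cdot (\lambda/D)^{k+1}\,\M(V)
  = \tfrac12\,\M(V). \qedhere
\]
\end{proof}

\section{Proof of main result} \label{sect:main}

The linear inequality now follows by absorption, as in~\cite{Pet}.

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Let $L$ and $D$ be as in Theorem~\ref{Thm:approx}, and put
$A := (k+1)L^kD$. Let $T \in \bI_{k,\cs}(X)$ be a non-zero cycle, let $V$ be
any filling of $T$, and let $f$ be the map that Theorem~\ref{Thm:approx}
assigns to $V$. Since $\spt(T) \subset \spt(V)$ and $f_\#V$ is a filling of
$f_\#T$, fact~(II) gives
\[
  \Fill(T) \le \Fill(T - f_\#T) + \M(f_\#V) \le A\,\M(T) + \tfrac12\,\M(V).
\]
Take the infimum over $V$. As $\Fill(T)$ is finite, we obtain
$\Fill(T) \le 2A\,\M(T)$. So $T$ has a filling of mass at most $3A\,\M(T)$.

By the inequality of Euclidean type, valid in every $\CAT(0)$ space
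(\cite[Theorem~1.2]{Wen-EII} and the remark on compact supports following
it), $T$ also has a filling of mass at most $\gamma_k\,\M(T)^{1+1/k}$, where
$\gamma_k$ depends only on $k$. We use the first filling if $\M(T) \ge 1$ and
the second if $\M(T) < 1$. This proves the theorem with
$C := \max\{3A,\gamma_k\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP}
L.~Ambrosio, N.~Fusco, D.~Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford Univ. Press, 2000.

\bibitem{AmbK}
L.~Ambrosio, B.~Kirchheim,
\emph{Currents in metric spaces},
Acta Math. 185 (2000), 1--80.

\bibitem{BasWY}
G.~Basso, S.~Wenger, R.~Young,
\emph{Undistorted fillings in subsets of metric spaces},
Adv. Math. 423 (2023), 109024.

\bibitem{BCG}
G.~Besson, G.~Courtois, S.~Gallot,
\emph{Entropies et rigidit\'es des espaces localement sym\'etriques de
courbure strictement n\'egative},
Geom. Funct. Anal. 5 (1995), 731--799.

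\bibitem{DLPS}
C.~Dru\c{t}u, U.~Lang, P.~Papasoglu, S.~Stadler,
\emph{Minimal tetrahedra and an isoperimetric gap theorem in non-positive
curvature}, arXiv:2502.03389.

\bibitem{FedF}
H.~Federer, W.~H.~Fleming,
\emph{Normal and integral currents},
Ann. of Math. 72 (1960), 458--520.

\bibitem{Gro-FRM}
M.~Gromov,
\emph{Filling Riemannian manifolds},
J. Differential Geom. 18 (1983), 1--147.

\bibitem{Gro-AI}
M.~Gromov,
\emph{Asymptotic invariants of infinite groups},
Geometric Group Theory, Vol.~2, London Math. Soc. Lecture Note Ser. 182,
Cambridge Univ. Press, 1993.

\bibitem{Kir}
B.~Kirchheim,
\emph{Rectifiable metric spaces: local structure and regularity of the
Hausdorff measure},
Proc. Amer. Math. Soc. 121 (1994), 113--123.

\bibitem{Kle}
B.~Kleiner,
\emph{The local structure of length spaces with curvature bounded above},
Math. Z. 231 (1999), 409--456.

\bibitem{LafS}
J.-F.~Lafont, B.~Schmidt,
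\emph{Simplicial volume of closed locally symmetric spaces of non-compact
type}, Acta Math. 197 (2006), 129--143.

\bibitem{LanS}
U.~Lang, T.~Schlichenmaier,
\emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions},
Int. Math. Res. Not. 2005, no.~58, 3625--3655.

\bibitem{LSU}
U.~Lang, S.~Stadler, D.~Urech,
\emph{Isoperimetric inequalities in Hadamard spaces of asymptotic rank two},
arXiv:2506.04882.

\bibitem{Pet}
J.~W.~Peteranderl,
\emph{Linear isoperimetric filling inequalities in Hadamard spaces at and
above the asymptotic rank}, arXiv:2608.26059.

\bibitem{Sta}
S.~Stadler,
\emph{CAT(0) spaces without linear filling at the asymptotic rank},
arXiv:2609.33633.

\bibitem{Stu}
K.-T.~Sturm,
\emph{Probability measures on metric spaces of nonpositive curvature},
Contemp. Math. 338 (2003), 357--390.

\bibitem{Wen-EII}
S.~Wenger,
\emph{Isoperimetric inequalities of Euclidean type in metric spaces},
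Geom. Funct. Anal. 15 (2005), 534--554.

\bibitem{Wen-AR}
S.~Wenger,
\emph{The asymptotic rank of metric spaces},
Comment. Math. Helv. 86 (2011), 247--275.

\end{thebibliography}

\end{document}
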